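# Odds-on trees with leading constant one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The odds-on tree of Bose et al. turns any $O(\log n)$-time data structure for a query problem in $\mathbb R^d$ into one with expected query cost $O(\mathrm{OPT}+1)$, where OPT is at most the expected depth of the best linear decision tree. In the same oracle model and in every fixed dimension, we achieve $\mathrm{OPT}+O(\log(\mathrm{OPT}+2))$ with $n^{O(\log\log n)}$ preprocessing. The additive term is optimal for $d\ge3$, and the order of the exponent is optimal for trees. In time polynomial in $s$, we match the best tree of size $s$ up to a nearly logarithmic additive term. For point location in arbitrary planar subdivisions, we match the best tree of any size up to such a term in polynomial time.

## 1. Introduction

### 1.1 Model

The dimension $d$ is fixed, and algorithms run on a real RAM. Logarithms are binary, and we write $\lg x=\log(x+2)$. Halfspaces may be open or closed.

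Let $\mathcal P:\mathbb R^d\to A$ be a query problem and $D$ a probability measure on $\mathbb R^d$. As in [4], we access them through three oracles.

- The *sampling oracle* draws a point from $D$.
- The *backup oracle* returns $\mathcal P(q)$. At query time it costs $B$, a positive integer.
- The *interference oracle* reports whether $\mathcal P$ is constant on a given closed simplex. We allow lower-dimensional simplices, since we make no general-position assumption on $D$.

A *test* asks whether $g(q)\ge0$ for a nonconstant affine function $g$. A *filter* is a finite binary tree with a test at each internal node. The *cell* $C_v$ of a node $v$ is the intersection of the halfspaces on the path to $v$. Each leaf is labelled either with $\bot$, meaning "call the backup oracle", or with an answer that is correct on its whole cell. Thus filters never err. An odds-on tree is a filter, and a *linear decision tree* is a filter without $\bot$-leaves. The *size* of a filter is its number of leaves.

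Let $t_T(q)$ be the number of tests that $T$ makes on $q$. Let $c_T(q)$ equal $t_T(q)$, plus $B$ if $q$ reaches a $\bot$-leaf. Put
$$\operatorname{cost}(T)=\mathbb E_{q\sim D}\,c_T(q).$$
Let $\mathrm{OPT}_s$ be the infimum of the cost over filters of size at most $s$, and let $\mathrm{OPT}=\inf_s\mathrm{OPT}_s$. Then $\mathrm{OPT}\le\mathrm{OPT}_s\le B$, and OPT is at most the expected depth of every linear decision tree for $\mathcal P$.

### 1.2 Previous results

For $B=O(\log n)$, Bose, Devroye, Douïeb, Dujmović, King and Morin [4] construct a filter of cost $O(\mathrm{OPT}+1)$ using $O(n^\varepsilon)$ time and oracle calls. (They state the bound against linear decision trees.) Afshani, Barbay and Chan [1] obtain related constant-factor results. Later self-adjusting structures for planar point location [7, 10] also lose at least a constant factor. To my knowledge, a constant factor is the best known guarantee for general problems, and even for disconnected planar subdivisions [3].

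Leading constant one is known for special planar problems. Arya, Malamatos, Mount and Wong [2] locate a point in a triangulation with $\mathsf H+O(\sqrt{\mathsf H}+1)$ expected tests, where $\mathsf H$ is the entropy of the answer. Collette, Dujmović, Iacono, Langerman and Morin [8] handle connected subdivisions. They match the best linear decision tree, of cost $\mu$, up to an additive $O(\sqrt\mu+1)$. Both structures use linear space.

### 1.3 New results

**Theorem 1.** Fix $d$ and $\beta$. There is a randomized algorithm that, given integers $s\ge2$ and $B\le\beta\log s$, outputs a filter $F$ of size $s^{1+o(1)}$. It uses $O(s^\kappa)$ time and oracle calls, where $\kappa$ depends only on $d$. Put $\omega=\mathrm{OPT}_s$ and $K=\lceil\log s\rceil$. With probability at least $1-2^{-s}$,
$$\operatorname{cost}(F)\le\omega+O\!\left(\lg\omega+\frac{\omega}{K}\,\lg K\,\lg\lg K\right).\tag{1}$$
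In particular, $\operatorname{cost}(F)\le\omega+O(\lg\omega\,\lg\lg\omega)$.

The next two results hold with high probability over the construction.

**Corollary 2.** Let $B=\Theta(\log n)$.

(a) For every constant $\varepsilon>0$ there is $\alpha>0$ such that $O(n^\varepsilon)$ time and oracle calls suffice for cost $\omega+O(\lg\omega\lg\lg\omega)$, where $\omega=\mathrm{OPT}_{\lceil n^\alpha\rceil}=O(\mathrm{OPT})$.

(b) For $0<\varepsilon\le1/2$, $n^{O(\log(1/\varepsilon))}$ time and oracle calls suffice for cost $(1+\varepsilon)\mathrm{OPT}+O(\lg\mathrm{OPT}\,\lg\lg\mathrm{OPT})$.

(c) $n^{O(\log\log n)}$ time and oracle calls suffice for cost $\mathrm{OPT}+O(\lg\mathrm{OPT})$.

Part (a) contains the main theorem of [4]. With the same resources, it also matches every filter of size $n^\alpha$ with leading constant one.

**Theorem 3.** Consider point location in a straight-line planar subdivision, not necessarily connected, with at most $n$ vertices and edges. Suppose $D$ gives measure zero to every line. For every constant $\gamma>0$, one can build in polynomial time a structure of size $O(n^{2+\gamma})$ and cost
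$$\mathrm{OPT}+O(\lg\mathrm{OPT}\,\lg\lg\mathrm{OPT}).$$

This improves the query bound of [8] even for connected subdivisions, although it uses more space and preprocessing.

**Theorem 4.**

(a) Let $h\ge2$ and $B\ge2h$. There are a distribution on $\mathbb R^3$ and a random problem, always solvable by a linear decision tree of height $h$, with the following property. Every algorithm that outputs a filter after finitely many oracle calls almost surely outputs one of cost at least
$$h+\tfrac12\log h-\tfrac12\log\log h-O(1).$$

(b) Let $n=2^b$ with $b\ge2$, let $B=9b$, and let $J\ge1$. There are a problem and a distribution on $\mathbb R$ for which OPT lies in $[b,2b]$ and is attained by a linear decision tree, but every filter of size at most $(n/2)^J$ costs at least $(1+2^{-J-1})\mathrm{OPT}$.

Part (a) shows that the additive term in Corollary 2(c) is optimal for $d\ge3$. Part (b) shows that the exponents in Corollary 2(b) and (c) have the right order; for (c), take $J=\lfloor\frac12\log b\rfloor$.

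### 1.4 Idea of the proof

For axis-parallel tests, optimal trees on a sample can be found by dynamic programming over boxes; see [11]. For general tests, a cell at depth $\log s$ can have $\log s$ facets, so there are too many cells to enumerate.

We instead construct a polynomial-size family of subsets of the sample. After a few tests are inserted into any small filter, almost all its cells are closely approximated by members of this family. The reason is a counting property of trees: a point can violate only a few of the path constraints of only a few nodes (Lemma 9). Dynamic programming over the family then routes queries nearly optimally, and a small tree at each leaf certifies the answer.

## 2. Tools

We use the following theorem [6, 12].

**Cutting theorem.** Given a multiset of $N$ hyperplanes in fixed dimension $d$ and $r\ge2$, one can compute deterministically, in time polynomial in $N$ and $r$, a *$(1/r)$-cutting*. This is a cover of the space by $O(r^d)$ full-dimensional regions, each an intersection of at most $d+1$ closed halfspaces, such that the interior of each region meets at most $N/r$ of the hyperplanes.

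Call the relative interiors of the faces of these regions, of all dimensions, *pieces*. The pieces cover the space, and each is an intersection of at most $2d+2$ halfspaces. A hyperplane *crosses* a piece if it meets the piece without containing it. It then meets the interior of the corresponding region. So each piece is crossed by at most $N/r$ of the hyperplanes.

**Lemma 5** (cf. [9]). For $N$ hyperplanes, one can build in polynomial time a tree of tests of height $O(\lg N)$ that determines the position of a query (either side, or on) relative to every hyperplane.

*Proof.* With $O(1)$ tests, find a piece of a $(1/2)$-cutting that contains the query. This settles all hyperplanes that do not cross the piece. Recurse on the others. ∎

**Lemma 6.** For every filter $T$ and integer $j\ge1$, there is a filter of no larger size, height at most $2Bj$, and cost at most $(1+2^{-j})\operatorname{cost}(T)$.

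*Proof.* Working bottom-up, replace by $\bot$ every subtree whose expected cost, conditional on reaching it, exceeds $B$. This does not increase the cost. Afterwards, the conditional expected remaining cost is at most $B$ at every node reached with positive probability.

Let $p_i$ be the probability of making more than $2Bi$ tests. Markov's inequality gives $p_1\le\operatorname{cost}(T)/(2B)$. Applied at the internal nodes of depth $2Bi$, it gives $p_{i+1}\le p_i/2$. Turning the internal nodes of depth $2Bj$ into $\bot$-leaves therefore adds at most $Bp_j\le2^{-j}\operatorname{cost}(T)$. ∎

Finite point sets below may contain repeated points, which are counted with multiplicity. Given a set $\Gamma$ of affine functions, the *$\Gamma$-face* of $x$ is the set of points at which every $g\in\Gamma$ has the same sign ($+$, $0$ or $-$) as at $x$.

Part (b) of the next lemma is the fixed-dimensional case of the container lemma of Braverman, Kol, Moran and Saxena [5]. The use of a dual cutting follows Matoušek's test-set construction [13].

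**Lemma 7.** Given a finite $E\subset\mathbb R^d$ and $0<\eta\le1/2$, one can compute in time polynomial in $|E|$ and $1/\eta$ a set $\Gamma$ of affine functions and a family $\mathcal C(E)$ of subsets of $E$, both of size $O(\eta^{-d-1})$. For every halfspace $H$:

(a) for all but at most $\eta|E|$ points $x\in E\cap H$, the $\Gamma$-face of $x$ lies in $H$;

(b) some $E'\in\mathcal C(E)$ satisfies $E\cap H\subseteq E'$ and $|E'\setminus H|\le\eta|E|$.

*Proof.* Identify affine functions with points of $\mathbb R^{d+1}$. Take an $\eta$-cutting of the hyperplanes $x^*=\{g:g(x)=0\}$, $x\in E$. Intersect each region with the cube $[-1,1]^{d+1}$, and let $\Gamma$ consist of the vertices of the resulting polytopes.

Write $H$ as $\{g\ge0\}$ or $\{g>0\}$ with $g$ in the cube. Choose a region $\sigma$ containing $g$, and write $g=\sum_i\alpha_ig_i$, where $\alpha_i>0$ and the $g_i$ are vertices of the polytope of $\sigma$. Let $U$ be the set of $x\in E$ for which $x^*$ meets the interior of $\sigma$. Then $|U|\le\eta|E|$.

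For $x\in E\setminus U$, the values $g_i(x)$ are all nonnegative or all nonpositive. Their signs therefore determine the sign of $g$ on the whole $\Gamma$-face of $x$. This proves (a).

For (b), take $E'=(E\cap H)\cup U$. This set is determined by $\sigma$, the set of vertices $g_i$, and whether $H$ is open. There are $O(1)$ such choices per region, and we list them all. ∎

## 3. The algorithm

If $s$ is bounded in terms of $d$ and $\beta$, the one-leaf filter $\bot$ proves Theorem 1. So assume $s$ is sufficiently large, and set
$$\lambda=K^2,\qquad k=\lceil K/\log K\rceil,\qquad \eta=\lambda^{-6},\qquad m=s^2,\qquad S=s\,2^{\lceil\log^3K\rceil}.$$
For a finite set $E$, write $c(T,E)=\sum_{x\in E}c_T(x)$.

### 3.1 Certifying an answer

The following construction plays the role of a small odds-on tree.

**Lemma 8.** Given a finite set $E$, one can build a filter $\operatorname{Cert}(E)$ of height $O(\log K)$, using time and oracle calls polynomial in $|E|$ and $K$, with the following property. If $\mathcal P$ is constant on an intersection $C$ of $t\le\lambda$ halfspaces, then
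$$c(\operatorname{Cert}(E),E\cap C)=O(|E|\lg t).$$

*Proof.* Put $\eta_i=2^{-2^i}$, and let $I$ be the first index with $\eta_I\le\lambda^{-2}$. The filter runs stages $0,\dots,I$ in order.

To build stage $i$, apply Lemma 7 with parameter $\eta_i$. In each $\Gamma$-face that meets $E$, choose a compact polytope containing all points of $E$ in that face. To do so, tighten the strict inequalities of the face slightly and intersect with a large box. Triangulate these polytopes. Keep the simplices that contain a point of $E$ and on which $\mathcal P$ is constant, and obtain their answers from the backup oracle.

There are $\eta_i^{-O(1)}$ simplices. By Lemma 5, $O(2^i)$ tests find a kept simplex containing the query, if there is one. In that case we output its answer. Otherwise we go to the next stage, or to $\bot$ after stage $I$. The total height is $O(2^I)=O(\log K)$.

Stage $i$ answers every point of $E$ whose $\Gamma$-face lies in $C$. By Lemma 7(a), it fails on at most $t\eta_i|E|$ points of $E\cap C$. Since $B,t\le\lambda$, the total cost is at most
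$$|E|\cdot O\Big(1+\sum_{i\ge0}2^i\min(1,t\eta_i)+Bt\eta_I\Big)=O(|E|\lg t).\qquad∎$$

### 3.2 States and the dynamic program

Draw a sample $X$ of $m$ independent points from $D$. Compute a list $\mathcal G$ of $m^{O(1)}$ tests that realizes every split of $X$ by a test. This can be done by enumerating the faces of the arrangement of the hyperplanes $x^*$.

An *initial set* is the intersection of $X$ with at most $2d+2$ halfspaces. A *step* replaces a set $E$ by a member of $\mathcal C(E)$, computed with parameter $\eta$. A *step with $H$* is one that chooses a member as in Lemma 7(b).

A *state* is a set obtained from an initial set by at most $3k$ steps. Since $k\log(1/\eta)=O(K)$, there are
$$m^{O(1)}\eta^{-O(k)}=s^{O(1)}$$
states, and they can be listed in $s^{O(1)}$ time.

For every state $E$ and integers $1\le z\le S$ and $0\le y\le\lambda-B$, we compute a filter $F[E,z,y]$ of size at most $z$ and height at most $y$. We proceed in order of increasing $y$. The entry minimizes $c(\cdot,E)$ among these candidates:

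1. the one-leaf filter $\bot$;
2. $\operatorname{Cert}(E)$, if it meets the size and height bounds;
3. for $y\ge1$, a test from $\mathcal G$ with subtrees $F[E_0,z_0,y-1]$ and $F[E_1,z_1,y-1]$, where $E_0,E_1$ are arbitrary states and $z_0+z_1\le z$.

The output is $F=F[X,S,\lambda-B]$.

Every entry is correct on all of $\mathbb R^d$, because joining two filters by any test gives a filter. The output has size at most $S=s^{1+o(1)}$. The time and the number of oracle calls are $s^{O(1)}$, with an exponent depending only on $d$. Finally, **every candidate costs at most $\lambda$ on every query.**

## 4. Proof of Theorem 1

The trees $T_0,T_1,T_2$ below are used only in the analysis.

### 4.1 Inserting checkpoints

Take a filter of size at most $s$ and cost at most $\omega+1\le B+1$. Lemma 6 with $j=\lceil\lg B\rceil$ gives a filter $T_0$ of size at most $s$, height $O(K\log K)$ and cost at most $\omega+2$.

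Put $r=\lceil\log^5K\rceil$. The filter $T_1$ simulates $T_0$, but pauses after every $k$-th simulated test unless $T_0$ has finished. During a pause, it takes a $(1/r)$-cutting of the hyperplanes of all tests made so far, and finds a piece containing the query. By Lemma 5, this takes $O(\log r)$ tests. The nodes at which the simulation resumes are *checkpoints*.

Every query satisfies $t_{T_1}(q)\le(1+O(\log r/k))\,t_{T_0}(q)$. Hence $T_1$ has height $O(K\log K)$, and
$$\operatorname{cost}(T_1)\le\omega+O\!\left(1+\frac{\omega}{K}\log K\log\log K\right).\tag{2}$$
Each path has $O(\log^2K\log\log K)$ inserted tests. A leaf of $T_1$ is determined by a leaf of $T_0$ and the outcomes of these tests, so
$$\operatorname{size}(T_1)\le s\,2^{O(\log^2K\log\log K)}.\tag{3}$$

There is a positive integer $f=O(K/\log^4K)$ with the following property.

> (∗) For each checkpoint $v$ with nonempty cell, some piece $\Delta\supseteq C_v$ is contained in all but at most $f$ of the halfspaces on the path to $v$.

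Indeed, let $\Delta$ be the piece just found. A path halfspace whose boundary does not cross $\Delta$ contains $\Delta$, because both contain $C_v\neq\emptyset$. At most $O(K\log K)/r$ boundaries from before the pause cross $\Delta$, and the pause adds $O(\log r)$ tests.

### 4.2 Approximating cells by states

For a node $v$ of $T_1$, let $X_v=X\cap C_v$. Let $\nu_v(x)$ be the number of halfspaces on the path to $v$ that do not contain $x$, and define
$$W_v=\sum_{x\in X}\lambda^{-\nu_v(x)}.$$
A checkpoint is *good* if $W_v\le\lambda^2|X_v|$, and *bad* otherwise. A good checkpoint has $X_v\ne\emptyset$.

**Lemma 9.** The sum of $|X_v|$ over all bad checkpoints is $O(m/\lambda)$.

*Proof.* Fix $x$ and a depth $t\le\lambda$. A node of depth $t$ is determined by the set of positions at which $x$ violates its path: start at the root and follow $x$, except at those positions. Hence
$$\sum_{\operatorname{depth}(v)=t}\lambda^{-\nu_v(x)}\le(1+1/\lambda)^t\le3.$$
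Summing over $x$ and $t$ gives $\sum_vW_v\le3(\lambda+1)m$. Every bad checkpoint has $|X_v|<W_v/\lambda^2$. ∎

The next lemma lets us describe a good checkpoint afresh, however long its path is.

**Lemma 10.** For each good checkpoint $v$, some set $E_v\supseteq X_v$ with $|E_v\setminus X_v|\le\lambda^{-3}|X_v|$ is obtained from an initial set in at most $k$ steps.

*Proof.* Since $v$ is good,
$$|\{x\in X:\nu_v(x)\le j\}|\le\lambda^{j+2}|X_v|\qquad(j\ge0).\tag{4}$$
Start with the initial set $E=X\cap\Delta$, with $\Delta$ from (∗). Call the at most $f$ path halfspaces that do not contain $\Delta$ *active*. We take steps only with active halfspaces, so $X_v\subseteq E\subseteq\Delta$ throughout. Initially $|E|\le\lambda^{f+2}|X_v|$, by (4).

Perform rounds $j=f,f-1,\dots,1$. Round $j$ starts with $|E|\le2\lambda^{j+2}|X_v|$ and continues while $|E|>2\lambda^{j+1}|X_v|$. While it continues, (4) shows that at least half the points of $E$ violate at least $j$ active halfspaces. So some active halfspace excludes at least $j|E|/(2f)$ points of $E$. A step with it multiplies $|E|$ by at most
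$$1-\frac{j}{2f}+\eta\le1-\frac{j}{4f}.$$
Round $j$ therefore ends within $\lceil(4f/j)\ln\lambda\rceil$ steps.

After round 1 we have $|E|\le2\lambda^2|X_v|$. Take one more step with each active halfspace. The number of remaining points outside $C_v$ is at most
$$f\eta\cdot2\lambda^2|X_v|\le\lambda^{-3}|X_v|.$$
The total number of steps is $O(f\lg f\log\lambda)=O(K/\log^2K)$, which is at most $k$. ∎

Let $T_2$ be obtained from $T_1$ by turning the topmost bad checkpoints into $\bot$-leaves. By Lemma 9 and $B\le\lambda$,
$$c(T_2,X)\le c(T_1,X)+O(m).\tag{5}$$

**Lemma 11.** Every node $v$ of $T_2$, other than a bad checkpoint, can be assigned a state $E_v\supseteq X_v$ so that the numbers $e_v=|E_v\setminus X_v|$ sum to $O(m/\lambda)$.

*Proof.* Assign $X$ to the root, and use Lemma 10 at good checkpoints. For any other node $v$, with parent $u$ and last path halfspace $H$, obtain $E_v$ from $E_u$ by a step with $H$. Such a node lies at most $k+O(\log r)\le2k$ levels below the root or a good checkpoint. So all assigned sets are states. In this last case,
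$$e_v\le|(E_u\setminus X_u)\cap H|+\eta|E_u|.$$

Let $a_t$ be the sum of $e_v$ at depth $t$. Cells of equal depth are disjoint, and siblings use complementary halfspaces. Thus $a_0=0$ and
$$a_{t+1}\le a_t+2\eta(m+a_t)+\lambda^{-3}m.$$
It follows that $m+a_t\le m(1+3\lambda^{-3})^t$, so $a_t=O(m/\lambda^2)$ for $t\le\lambda$. Summing over $t$ proves the lemma. ∎

### 4.3 Cost on the sample

Let $M=K^{O(1)}$ bound the size of every filter $\operatorname{Cert}(E)$. For a node $v$ of $T_2$, let $z_v$ be $M$ times the number of leaves in its subtree, and let $y_v=\lambda-B-\operatorname{depth}(v)$. By (3), $z_v\le S$. Every $y_v$ exceeds the height of every $\operatorname{Cert}(E)$.

At a bad checkpoint put $F_v=F[X,1,y_v]$. This filter has one leaf, so $c(F_v,X_v)\le B|X_v|$.

At every other node put $F_v=F[E_v,z_v,y_v]$. For any candidate $F'$ for this entry,
$$c(F_v,X_v)\le c(F_v,E_v)\le c(F',E_v)\le c(F',X_v)+\lambda e_v.\tag{6}$$
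We choose $F'$ as follows.

- At a $\bot$-leaf, take $F'=\bot$. Then $c(F',X_v)=B|X_v|$.
- At an answer leaf, take $F'=\operatorname{Cert}(E_v)$. By Lemma 8, $c(F',X_v)=O((|X_v|+e_v)\lg\operatorname{depth}(v))$.
- At an internal node with children $v_0,v_1$, join $F_{v_0}$ and $F_{v_1}$ by a test of $\mathcal G$ that splits $X$ as the test at $v$ does. Then $c(F',X_v)=|X_v|+c(F_{v_0},X_{v_0})+c(F_{v_1},X_{v_1})$.

Every candidate for the entry $F_{\rm root}$ is also a candidate for the output $F$. Summing (6) over the tree, and using (5) and Lemma 11, gives
$$c(F,X)\le c(T_1,X)+O\Big(m+\sum_{x\in X}\lg t_{T_1}(x)\Big).$$
Put $\hat\omega=c(T_1,X)/m$. By concavity of $\lg$,
$$c(F,X)/m\le\hat\omega+O(\lg\hat\omega).\tag{7}$$

### 4.4 From the sample to the distribution

Let $\mathcal A$ be the class of unions of leaf cells of trees of tests with at most $S$ leaves. By counting tree shapes, splits and choices of leaves, $\mathcal A$ induces at most $\Pi=m^{O(S)}$ subsets on any $m$ points. The Vapnik–Chervonenkis inequality [14] gives
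$$\Pr\Big[\sup_{R\in\mathcal A}\Big|D(R)-\frac{|X\cap R|}{m}\Big|>\frac1\lambda\Big]\le8\,\Pi\,e^{-m/(32\lambda^2)}\le2^{-s},$$
since $m=s^2$ and $S=s^{1+o(1)}$.

Suppose this event does not occur. Let $T$ be any filter of size at most $S$ with $c_T\le\lambda$. Then $c_T=\sum_{j=1}^{\lambda}\mathbf 1[c_T\ge j]$, and each set $\{c_T\ge j\}$ belongs to $\mathcal A$. Hence $|\operatorname{cost}(T)-c(T,X)/m|\le1$. Applying this to $F$ and $T_1$, and combining (2) and (7), proves (1).

For the last assertion of the theorem, recall that $\omega\le B\le\beta K$. If $\omega\le\sqrt K$, the second error term in (1) is $O(1)$. Otherwise $\lg K=O(\lg\omega)$, and that term is $O(\lg\omega\lg\lg\omega)$. ∎

## 5. Consequences

### Proof of Corollary 2

For (a), take $\alpha=\varepsilon/\kappa$ and $s=\lceil n^\alpha\rceil$. By Markov's inequality, truncating a filter $T$ at depth $\lfloor\log s\rfloor$ adds at most $B\operatorname{cost}(T)/\lfloor\log s\rfloor=O(\operatorname{cost}(T))$. Thus $\mathrm{OPT}_s=O(\mathrm{OPT})$.

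For (b) and (c), take $s=2^{2Bj}$. Lemma 6 gives $\omega=\mathrm{OPT}_s\le(1+2^{-j})\mathrm{OPT}$. The choice $j=\lceil\log(1/\varepsilon)\rceil$ proves (b).

For (c), choose $j=\lceil\lg B\rceil$. Then $\omega\le\mathrm{OPT}+1$ and $K=\Theta(B\lg B)$. The second error term in (1) is $O((\omega/B)\lg\lg B)$. This is $O(\lg\omega)$, because $\omega\le B$ and concavity give $(\omega/B)\lg B\le\lg\omega$. ∎

### Proof of Theorem 3

Let $\mathcal P(q)$ be the vertex, open edge or open face of the subdivision $G$ that contains $q$. A standard linear-space point location structure is the backup oracle. We may take $\ell\le B=O(\ell)$, where $\ell=\lceil\log n\rceil$. The interference oracle takes polynomial time. We show that $\mathrm{OPT}_s\le\mathrm{OPT}+O(1)$ for a polynomial $s$.

**Claim.** Let $v$ be a node of depth $O(\ell)$ in a filter, with $D(C_v)>0$. Let $c_v(q)$ be the cost of $q$ from $v$ onward, and let $D_v$ be $D$ conditioned on $C_v$. Some filter has expected cost under $D_v$ at most
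$$\mathbb E_{D_v}\min(c_v,\ell)+O(\sqrt\ell).$$

*Proof.* Choose a triangle $Z$ containing $G$ and all but $1/B$ of the mass of $D_v$. Consider the answer leaves of positive mass at most $\ell$ levels below $v$. There are at most $2n$ of them. Each of their cells lies in a face of $G$ and has $O(\ell)$ sides.

Clip each such cell to $Z$ and split it into $O(\ell)$ triangles. Shrink the triangles slightly, so that they are pairwise disjoint and miss $G$, losing mass at most $1/B$. Extend these triangles and $G$ to a triangulation of $Z$ with $O(n\ell)$ triangles.

Give weight $2^{-t}$ to a shrunken triangle from a leaf $t$ levels below $v$, and weight $2^{-\ell}$ to every other triangle. By Kraft's inequality, the total weight is $O(\ell)$. Since $B\ge\ell$, almost every query of $Z$ outside the lost mass lies in a triangle of weight $2^{-\min(c_v(q),\ell)}$. By Gibbs' inequality, the entropy $\mathsf H$ of the triangulation, conditional on $Z$, satisfies
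$$D_v(Z)\,\mathsf H\le\mathbb E_{D_v}\min(c_v,\ell)+O(\lg\ell).$$
Also $\mathsf H=O(\ell)$.

The new filter first tests whether $q\in Z$. It then locates $q$ in the triangulation with $\mathsf H+O(\sqrt{\mathsf H}+1)$ expected tests, by the theorem of [2] stated in Section 1.2. Finally, it checks that $q$ is interior to the triangle found. If either check fails, it calls the backup oracle, which happens with probability at most $1/B$. This proves the claim. ∎

Let $T$ be a filter of cost at most $\mathrm{OPT}+1$. Put $u=\lceil(1+\gamma/3)\ell\rceil$ and $p_j=\Pr[t_T>ju]$. For $j\in\{0,1\}$, replace the subtrees at all internal nodes of depth $ju$ and positive mass by the filters of the claim. A query with $t_T>(j+1)u$ has $c_v-\min(c_v,\ell)\ge u-\ell$. Hence
$$\mathrm{OPT}\le\operatorname{cost}(T)-(u-\ell)p_{j+1}+O(\sqrt\ell)\,p_j.$$
It follows that $p_{j+1}=O(1/\ell+p_j/\sqrt\ell)$, and so $p_2=O(1/\ell)$.

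Truncating $T$ at depth $2u$ therefore adds $O(1)$ to its cost. Apply Theorem 1 with $s=2^{2u}=O(n^{2+2\gamma/3})$. ∎

The same bound holds against trees that may answer a query on $G$ with any incident face, as in [8]. First delete all edges with the same face on both sides, and then all isolated vertices. Such a tree now becomes a filter if, at each leaf of depth $t$, we use Lemma 5 to check that the query is interior to the cell. This takes $O(\lg t)$ additional tests.

## 6. Lower bounds

We write $\mathsf H$ for Shannon entropy. The expected depth of a binary tree is at least the entropy of the leaf reached.

### Proof of Theorem 4(a)

**The problem.** Identify $\mathbb R^3$ with the monic cubic polynomials $p$. Take the perfect binary search tree of height $h$ whose leaves are the odd integers, and whose internal nodes are the even integers, in $(0,2^{h+1})$. Its internal nodes form $h$ levels.

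Choose independent thresholds $\xi_c$, uniform in $(-\delta/2,\delta/2)$, where $\delta>0$ is fixed below. At node $c$, go left if $p(c)\ge\xi_c$ and right otherwise. Let $\mathcal P(p)$ be the leaf reached. Since $p(c)$ is affine in $p$, this is a linear decision tree of height $h$. Let $\Pi_c$ be the plane $\{p:p(c)=0\}$. These planes are distinct.

**The distribution.** Let $c$ be an internal node, let $a$ be a leaf in its left subtree, and let $a'=2c-a$ be the mirror leaf in its right subtree. The cubic
$$(\theta-a)(\theta-c)(\theta-a')$$
lies on $\Pi_c$ and on no other $\Pi_{c'}$. With zero thresholds, its search reaches $c$, because all proper ancestors of $c$ lie outside $[a,a']$. From $c$, the search ends at $a$ if it goes left and at $a'$ if it goes right. The same holds in a neighbourhood of this cubic in $\Pi_c$.

For each pair $(a,c)$, choose $h$ *sites* in this neighbourhood. Choose them one at a time, avoiding lines through two earlier sites and planes other than $\Pi_c$ through three earlier sites. Then no three sites are collinear, and four sites are coplanar only if they lie on the same $\Pi_c$.

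The *segment* of a site $z$ is $\{z+u:|u|\le\delta\}$, where $z+u$ denotes adding a constant to the polynomial. For small enough $\delta$, the segments are disjoint and the following hold.

1. On the segment of a site $z$ of $(a,c)$, we have $|p(c')|>\delta$ for all internal nodes $c'\ne c$. Hence $z+u$ has answer $a$ for $u\ge\xi_c$, and answer $a'$ otherwise.
2. Every plane that meets at least four segments has a *type* $c$. This means that it meets only segments of sites on $\Pi_c$, and splits all other segments as $\Pi_c$ does.

To see property 2, suppose it fails for a sequence $\delta\to0$. A subsequence of the offending planes converges to a plane through four sites, which must be some $\Pi_c$. All sites off $\Pi_c$ have positive distance from it, a contradiction.

Let $D$ be uniform on the endpoints of the segments. The *level* of an endpoint is the level of its node $c$. There are exactly $h$ endpoints for each answer and level. So $\mathsf H(q)=h+2\log h$, and the answer is uniform conditional on the level. Note that $D$ does not depend on the thresholds.

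**The output filter.** Replace each $\bot$-leaf of the output by the following fixed tree. It follows the search, going left if $p(c)\ge\delta/2$, going right if $p(c)\le-\delta/2$, and stopping with $\bot$ otherwise. It is correct for all thresholds and answers every endpoint within $2h\le B$ tests. We obtain a filter $T$, of no greater cost, in which every endpoint reaches an answer leaf.

Fix the algorithm's random choices and samples. All remaining oracle replies come from a finite set, so only countably many trees $T$ can occur. Almost surely, therefore, no test plane of $T$ meets a segment in exactly the point $z+\xi_c$ at which its answer changes.

The endpoints of a segment have different answers, so their paths diverge at some test. That test splits the segment at a point other than $z+\xi_c$, and one of the two parts still contains both answers. The path of the endpoint in that part must contain a second test whose plane meets the segment. *Mark* that endpoint. Exactly half of all endpoints are marked.

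For a leaf $w$ of $T$, let $R(w)$ be the set of levels containing a node $c$ such that the path to $w$ has at least two tests of type $c$. For the random leaf $w$ reached by $q\sim D$, put
$$\tau=\mathbb E\operatorname{depth}(w),\qquad\rho=\mathbb E|R(w)|.$$

**Repeated tests are wasted.** Condition on the level of $q$ being $i$. Consider a test of type $c$, with $c$ not on level $i$, that has an ancestor of the same type. By property 2, all level-$i$ endpoints that reach it go the same way. Contracting all such tests leaves a tree that still determines the answer, and so has expected depth at least $h$. Each query loses at least $|R(w)|-1$ tests. Averaging over $i$ gives
$$\tau\ge h+\rho-1.\tag{8}$$

**Few repetitions force small leaves.** All endpoints at a leaf $w$ have the same answer, so there are at most $h^2$ of them. Consider a marked one. If both of its two tests have a type, its level belongs to $R(w)$. Otherwise its segment meets an untyped plane on the path, and each such plane meets at most three segments. So $w$ receives at most $h|R(w)|+3\operatorname{depth}(w)$ marked endpoints.

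Conditioning on whether $q$ is marked and using Jensen's inequality,
$$\mathsf H(q\mid w)\le1+\tfrac12\log h^2+\tfrac12\log(2h\rho+6\tau).$$
Consequently
$$\tau\ge\mathsf H(w)=\mathsf H(q)-\mathsf H(q\mid w)\ge h+\log h-1-\tfrac12\log(2h\rho+6\tau).\tag{9}$$
If $\tau>h+\log h$, we are done. Otherwise (8) gives $\rho\le\log h+1$, and (9) gives the stated bound. ∎

### Proof of Theorem 4(b)

Let $D$ be uniform on $[0,1)$, and write queries in base $2^b$. Let $L(q)$ be the smaller of $J$ and the position of the first odd digit. Let $\mathcal P(q)$ be the string of the first $L(q)$ digits. Extend the leftmost and rightmost answers to the rest of $\mathbb R$.

An answer of length $L$ has probability $2^{-bL}$. Reading digits by bisection thus gives a linear decision tree of cost
$$\mu=b\,\mathbb EL=\mathsf H(\mathcal P(q))\in[b,2b].$$

We first show that the answer has entropy at most $8b$ conditional on any interval $I\subseteq[0,1)$ of positive length. Choose $j\ge1$ with $2^{-bj}<|I|\le2^{-b(j-1)}$. Then $I$ meets at most $2^b+1$ grid intervals of length $2^{-bj}$, and their union has length at most $3|I|$. The mean of $(L-j)^+$ on each grid interval is at most 2, so its mean on $I$ is at most 6. Naming the grid interval and then the remaining $(L-j)^+$ digits is a prefix code that determines the answer. Its expected length is at most $b+1+6b\le8b$.

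Now consider a filter that calls the backup oracle with probability $\pi$, and let $w$ be the leaf reached. Its cells are intervals, so $\mathsf H(\mathcal P(q)\mid w)\le8b\pi$. Its cost is therefore at least
$$\mathsf H(w)+9b\pi\ge\mu+b\pi.$$
In particular, $\mathrm{OPT}=\mu$.

Answers of length $J$ have total probability $2^{1-J}$, and each has probability $2^{-bJ}$. A filter with at most $2^{(b-1)J}$ leaves thus has $\pi\ge2^{-J}$. Its cost is at least $\mu+b2^{-J}\ge(1+2^{-J-1})\mu$. ∎

## 7. Remarks

**Algebraic tests.** As in [4], lift a query to the vector of its monomials of degree at most $p$, for a constant $p$. Degree-$p$ tests then correspond one-for-one to linear tests. Theorem 1 and Corollary 2 carry over with leading constant one, provided the interference oracle decides whether $\mathcal P$ is constant on the preimage of a simplex. The proofs are unchanged once "constant on a set" is read as "constant on its preimage".

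**What remains open.** In polynomial time, our additive term exceeds the lower bound by a factor of $\lg\lg\omega$. Taking $k=\lceil K\log\log K/\log K\rceil$ in the same proof removes this factor, but raises the running time to $s^{O(\log\log\log s)}$. The lower bounds concern filters in the oracle model. They do not rule out better results for explicitly given problems, as Theorem 3 already illustrates for the size.
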